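\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,enumerate,hyperref,cite}
\usepackage[a4paper,portrait]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\widetilde{X}_{s,\alpha}}

\title{A short proof of the sample path dichotomy for fractional stable fields on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baudoin and Lacaux proved that the fractional $\alpha$-stable field $(-\Delta)^{-s}W$ on the Sierpi\'nski gasket has H\"older continuous paths when $s>d_h/d_w$ and unbounded paths otherwise. We give a short proof that uses no series representation, no Gaussian estimate and no chaining. The only probabilistic fact behind the regularity is that the sums of squares of the noise over the cells of each level stay bounded. The resulting modulus of continuity is sharper than the original one, and has no logarithmic factor when $s\neq1$. The proof covers Neumann and Dirichlet boundary conditions.
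\end{abstract}

\noindent
{\footnotesize{\it Keywords:} Stable random fields, Sierpi\'nski gasket, quadratic variation, modulus of continuity.}\\
{\footnotesize{\it 2020 Mathematics Subject Classification.} Primary: 60G52, 60G17; Secondary: 60G60, 28A80.}

\tableofcontents

\section{Introduction}

A stable random field of index $\alpha<2$ has no second moment, so its paths cannot be studied through a covariance. The usual substitute, which goes back to Marcus and Pisier \cite{MP84}, is to represent the field as a conditionally Gaussian LePage series and to run a chaining argument on the series, see \cite{KM91,BiL15}. The chaining leaves a factor $\sqrt{|\ln d(x,y)|}$ in the modulus of continuity. For linear fractional stable motion on the line this factor is known to be unnecessary, by Takashima \cite{T89}; see \cite{AH17} for the multifractional case.\\

On the Sierpi\'nski gasket $K$, fractional Gaussian fields were studied in \cite{BL22,BC23}. Baudoin and Lacaux \cite{BL24} then introduced the stable fields
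$$
\X(x)=\int_K G_s(x,z)\,W(dz),
$$
where $G_s$ is the kernel of $(-\Delta)^{-s}$ and $W$ is a symmetric $\alpha$-stable random measure. Their main result, \cite[Theorem 3.9]{BL24}, is a dichotomy at $s=d_h/d_w$, the ratio of the Hausdorff dimension to the walk dimension. Above this value the field has a modification with an explicit modulus of continuity. At or below it, the paths are unbounded. Their proof of regularity combines the LePage series, L\'evy's maximal inequality, a Garsia--Rodemich--Rumsey inequality on fractals, an equicontinuity argument, and a transfer from the series back to the field. Unboundedness is deduced from a general theorem on stable processes \cite[Theorem 10.2.3]{ST94}. We know of no other proof in the literature. One could replace the Garsia--Rodemich--Rumsey inequality by an entropy bound, as \cite{BC23} does for Gaussian fields, but the series, the chaining and the extra logarithm would remain.\\

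The aim of this paper is to prove the dichotomy directly, see Theorem \ref{main}. Let $K_w$, $|w|=n$, be the cells of level $n$. The proof of regularity consists of three observations.
\begin{enumerate}
\item The sums $\sum_{|w|=n}W(K_w)^2$ are a.s.\ bounded in $n$, as one sees by expanding a square.
\item By the Cauchy--Schwarz inequality, almost every realization of $W$ is then a bounded linear functional on a deterministic normed space $B$.
\item By the Poincar\'e inequality and heat kernel bounds, $x\mapsto G_s(x,\cdot)$ is H\"older continuous from $K$ to $B$.
\end{enumerate}
Composing the last two maps gives the modification and its modulus of continuity at once. Unboundedness is obtained by looking at the first cell on which the noise is large. Apart from the defining properties of the stable integral, we only use the tail behavior of a single stable variable. The analytic inputs are standard estimates for the heat semigroup, stated in Section \ref{sec:heat}. No result of \cite{BL24} is used.\\

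Several ingredients have precedents. The closest is the work of Radchenko \cite{R09} and of Radchenko and Z\"ahle \cite{RZ12}, who bound integrals against general stochastic measures by telescoping over cells and applying the Cauchy--Schwarz inequality. Our second step follows this idea. Their estimate requires an integrand which is H\"older of order greater than $d_h/2$, and they point out that this excludes the gasket from their application to the heat equation. It also involves geometrically weighted sums of squares, which lose the critical exponent. We avoid the first obstacle by measuring oscillations in $L^2$, and the second by using unweighted sums. The convergence of such sums along nested partitions is classical \cite{CT61,HM76}, and we prove the case we need. In the third step the time integral is split as in \cite{BL22,BL24}, with a stronger norm. Finally, the principle that an unbounded kernel forces unbounded paths is that of Rosi\'nski \cite{Ro89}; we give a direct argument for our case.\\

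Section 2 contains the deterministic estimates. The dichotomy is proved in Section 3 for the Neumann Laplacian and in Section 4 for the Dirichlet Laplacian. Appendix A, which is not needed for these results, gives a short proof of the theorem of \cite{BL24} identifying $\X$ as the density of the random distribution $(-\Delta)^{-s}W$.

\section{The gasket and its Neumann Riesz kernels}

\subsection{The gasket and its cells}

Let $V_0=\{q_0,q_1,q_2\}$ be the vertices of an equilateral triangle of side $1$, and let $F_i(z)=(z+q_i)/2$. The gasket $K$ is the attractor of $F_0,F_1,F_2$. It carries the Euclidean distance $d$ and the normalized Hausdorff measure $\mu$. For a word $w=i_1\cdots i_n$ of length $|w|=n$, put $F_w=F_{i_1}\circ\cdots\circ F_{i_n}$ and call $K_w=F_w(K)$ a cell of level $n$. The $3^n$ cells of level $n$ have diameter $2^{-n}$ and measure $3^{-n}$, and they overlap in finitely many points. We set
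$$
d_h=\frac{\ln3}{\ln2},\qquad d_w=\frac{\ln5}{\ln2},\qquad \gamma=\frac{d_h}{d_w}\in(0,1),
$$
so that $5^\gamma=3$.

We write $\|\cdot\|_q$ for the norm of $L^q=L^q(K,\mu)$, and $L^2_0$ for the functions of $L^2$ with mean zero. The mean of $f$ over $K_w$ is denoted by $f_w$, and
$$
\Pi_nf=\sum_{|w|=n}f_w\mathbf 1_{K_w}.
$$
For $1\le q<\infty$, the operators $\Pi_n$ are contractions of $L^q$ which converge strongly to the identity. The letters $c,C$ denote positive constants, which may depend on the fixed exponents and change from line to line.

\subsection{Dirichlet form and heat kernel estimates}\label{sec:heat}

Let $(\mathcal E,\mathcal F)$ be the standard Dirichlet form on $K$, $\Delta$ its generator (the Neumann Laplacian), and $P_t=e^{t\Delta}$. We use the following known facts.

\begin{enumerate}
\item (See \cite{Ki01}.) We have $P_t1=1$, and $-\Delta$ has discrete spectrum $0<\lambda_1\le\lambda_2\le\cdots$ on $L^2_0$. For $f\in\mathcal F$,
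\begin{equation}\label{selfsim}
\mathcal E(f,f)=\frac53\sum_{i=0}^2\mathcal E(f\circ F_i,f\circ F_i).
\end{equation}
\item (See \cite{BP88,Bar98}.) The semigroup has a continuous symmetric kernel $p_t$. For $0<t\le1$, with $r=(d(x,y)^{d_w}/t)^{1/(d_w-1)}$,
\begin{equation}\label{HK}
c\,t^{-\gamma}e^{-Cr}\le p_t(x,y)\le C\,t^{-\gamma}e^{-cr}.
\end{equation}
\item (See \cite[Theorem 3.40]{Bar98} and \cite[Section 3]{ABCRST}, or \cite[Section 2.4]{BL22} for this form.) For $t>0$, $x,y\in K$ and $g\in L^\infty$,
\begin{equation}\label{wBE}
|P_tg(x)-P_tg(y)|\le C\left(\frac{d(x,y)^{d_w}}{t}\right)^{1-\gamma}\|g\|_\infty .
\end{equation}
\end{enumerate}
The last estimate plays the role of the H\"older bound for $p_t$ which \cite{BL24} quotes from \cite{ABCRST}.

Put $k_t^x=p_t(x,\cdot)-1$. Then $k_t^x\in L^2_0$, $P_uk_t^x=k_{t+u}^x$ and $\|k_t^x\|_1\le2$. Moreover $\|k_t^x\|_\infty\le Ct^{-\gamma}e^{-\lambda_1t/2}$. This follows from \eqref{HK} when $t\le1$, and from $k_t^x(y)=\langle P_{t-1}k_{1/2}^x,k_{1/2}^y\rangle$ when $t>1$. By interpolation,
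\begin{equation}\label{kq}
\|k_t^x\|_q\le C\left(t^{-\gamma}e^{-\lambda_1t/2}\right)^{1-1/q},\qquad t>0,\ q\ge1.
\end{equation}
In particular $\|P_tf\|_\infty\le Ct^{-\gamma/2}\|f\|_2$ for $f\in L^2_0$. Apply \eqref{wBE} at time $t/2$ to $g=P_{t/2}f$, and take the supremum over the unit ball of $L^2_0$. Together with \eqref{kq}, this gives, as in \cite{BL22},
\begin{equation}\label{kdiff}
\|k_t^x-k_t^y\|_2\le C\,t^{-\gamma/2}\min\left(1,\frac{d(x,y)^{d_w}}t\right)^{1-\gamma},\qquad t>0.
\end{equation}

\subsection{Fractional Riesz kernels}

For $s>0$, the Riesz kernel is defined off the diagonal by
\begin{equation}\label{Gdef}
G_s(x,y)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}k_t^x(y)\,dt .
\end{equation}
By \eqref{kq} and Minkowski's inequality,
\begin{equation}\label{Gq}
\sup_{x\in K}\|G_s(x,\cdot)\|_q<\infty\qquad\text{if } q>1 \text{ and } s>\gamma(1-1/q).
\end{equation}
If $x\neq y$ lie in a common cell of level $n$, then $d(x,y)^{d_w}\le5^{-n}$, so that $p_t(x,y)\ge ct^{-\gamma}$ for $5^{-n}\le t\le1$. Since $p_t\ge0$, and since the times $t>1$ contribute a bounded amount to \eqref{Gdef}, such points satisfy
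\begin{equation}\label{Glow}
G_s(x,y)\ge c\int_{5^{-n}}^1t^{s-1-\gamma}\,dt-C .
\end{equation}

We measure the regularity of $G_s$ with the Besov type norm
$$
\|f\|_B=\left|\int_Kf\,d\mu\right|+\sum_{n\ge0}3^{n/2}\|f-\Pi_nf\|_2,\qquad B=\{f\in L^2:\|f\|_B<\infty\}.
$$
For $s>\gamma$ and $0<h\le 1$, set
$$
\eta_s=\min(s,1)d_w-d_h,\qquad
\varphi_s(h)=\begin{cases}h^{\eta_s}&\text{if }s\ne1,\\ h^{\eta_s}(1+|\ln h|)&\text{if }s=1.\end{cases}
$$

\begin{proposition}\label{GB}
Let $s>\gamma$. Then $G_s(x,\cdot)\in B$ for every $x\in K$, and for $x\neq y$,
$$
\|G_s(x,\cdot)-G_s(y,\cdot)\|_B\le C\varphi_s(d(x,y)).
$$
\end{proposition}

The point is that the usual bound for $P_t$ from $L^2_0$ to $L^\infty$ still holds with $B$ in place of $L^\infty$.

\begin{lemma}\label{smooth}
For $g\in L^2_0$ and $t>0$, we have $\|P_tg\|_B\le Ct^{-\gamma/2}e^{-\lambda_1t/2}\|g\|_2$.
\end{lemma}

\begin{proof}
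Let $f=P_tg$, which has mean zero. The Poincar\'e inequality on $K$, applied to each $f\circ F_w$, and \eqref{selfsim} give
$$
\|f-\Pi_nf\|_2^2=3^{-n}\sum_{|w|=n}\|f\circ F_w-f_w\|_2^2
\le\frac{3^{-n}}{\lambda_1}\sum_{|w|=n}\mathcal E(f\circ F_w,f\circ F_w)=\frac{5^{-n}}{\lambda_1}\mathcal E(f,f).
$$
We also have $\|f-\Pi_nf\|_2\le\|f\|_2$. By the spectral theorem, both $\|f\|_2^2$ and $t\,\mathcal E(f,f)$ are at most $e^{-\lambda_1t}\|g\|_2^2$. Writing $3^{n/2}=t^{-\gamma/2}(5^nt)^{\gamma/2}$, we obtain
$$
\|f\|_B\le Ct^{-\gamma/2}e^{-\lambda_1t/2}\|g\|_2\sum_{n\ge0}\min\left((5^nt)^{\gamma/2},(5^nt)^{-(1-\gamma)/2}\right).
$$
As $0<\gamma<1$, the last sum is bounded by two geometric series, uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{GB}]
Let $\delta=d(x,y)^{d_w}\in(0,1]$. Since $k_t^x=P_{t/2}k^x_{t/2}$, Lemma \ref{smooth}, \eqref{kq} and \eqref{kdiff} give
$$
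\|k_t^x\|_B\le Ct^{-\gamma}e^{-\lambda_1t/4},\qquad
\|k_t^x-k_t^y\|_B\le Ct^{-\gamma}e^{-\lambda_1t/4}\min(1,\delta/t)^{1-\gamma}.
$$
The integral \eqref{Gdef} converges absolutely in $L^2$, and we may apply Minkowski's inequality to each term of $\|\cdot\|_B$. As $s>\gamma$, the first bound shows that $G_s(x,\cdot)\in B$. The second one yields
$$
\|G_s(x,\cdot)-G_s(y,\cdot)\|_B\le C\delta^{s-\gamma}+C\delta^{1-\gamma}\int_\delta^\infty t^{s-2}e^{-\lambda_1t/4}\,dt .
$$
The last integral is at most $C\delta^{s-1}$ if $s<1$, at most $C(1+|\ln\delta|)$ if $s=1$, and at most $C$ if $s>1$. Since $\delta^{\min(s,1)-\gamma}=d(x,y)^{\eta_s}$, the result follows.
\end{proof}

\section{Neumann fractional stable fields}

\subsection{Stable integrals and definition of the field}

Fix $\alpha\in(0,2)$ and let $Z$ be a random variable with $\E e^{iuZ}=e^{-|u|^\alpha}$. By \cite[Property 1.2.15]{ST94}, there is $c_\alpha>0$ such that
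\begin{equation}\label{tail}
\P(|Z|>u)\sim c_\alpha u^{-\alpha},\qquad u\to\infty .
\end{equation}
In particular $\E|Z|^p<\infty$ for $0<p<\alpha$.

Let $W$ be a symmetric $\alpha$-stable random measure on $K$ with control measure $\mu$, see \cite[Chapter 3]{ST94}. The integral $W(f)$ is defined for $f\in L^\alpha$, is linear in $f$ up to null sets, and has the law of $\|f\|_\alpha Z$. Hence $W(f_n)\to0$ in probability if and only if $\|f_n\|_\alpha\to0$. Disjoint subsets of $K$ carry independent families of integrals. We write $W(A)=W(\mathbf 1_A)$.

Let
$$
s_\alpha=\max\left(\frac{(\alpha-1)d_h}{\alpha d_w},0\right).
$$
If $s>s_\alpha$, then \eqref{Gq} applies with some $q>\max(\alpha,1)$. Thus $G_s(x,\cdot)\in L^\alpha$, and the Neumann fractional $\alpha$-stable field of \cite{BL24} is well defined by
$$
\X(x)=W(G_s(x,\cdot)),\qquad x\in K.
$$

\subsection{Regularity and unboundedness of the sample paths}

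\begin{theorem}\label{main}
Let $\alpha\in(0,2)$ and $s>s_\alpha$.
\begin{enumerate}
\item If $s>d_h/d_w$, there are a modification $\X^*$ of $\X$ and a finite random variable $M$ such that, for all $x\ne y$ in $K$,
$$
|\X^*(x)-\X^*(y)|\le M\varphi_s(d(x,y)).
$$
\item If $s\le d_h/d_w$ and $D$ is a countable dense subset of $K$, then a.s.
$$
\sup_{x\in D\cap U}|\X(x)|=\infty\qquad\text{for every non-empty open set }U\subset K.
$$
In particular, every modification of $\X$ has a.s.\ unbounded paths.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\beta_s=0$ for $s<1$ and $\beta_s=1$ for $s\ge1$. The modulus in \cite[Theorem 3.9]{BL24} is $h^{\eta_s}|\ln h|^{\beta_s+1/2}$, and \cite[Theorem 3.15]{BL24} improves it to $h^{\eta_s}|\ln h|^{\beta_s}$ when $\alpha<1$. Since $\varphi_s(h)\le2h^{\eta_s}|\ln h|^{\beta_s}$ for $h\le1/e$, Theorem \ref{main} contains both results.
\end{remark}

We first prove three statements about the noise alone. The first two serve for Assertion 1, and the third for Assertion 2.

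\begin{lemma}\label{QV}
Let $Q_n=\sum_{|w|=n}W(K_w)^2$. Then $Q=\sup_nQ_n$ is a.s.\ finite.
\end{lemma}

\begin{proof}
Squaring $W(K_w)=W(K_{w0})+W(K_{w1})+W(K_{w2})$ gives, a.s.,
$$
Q_n-Q_{n+1}=2\sum_{|w|=n}\ \sum_{0\le i<j\le2}W(K_{wi})W(K_{wj}).
$$
Each of these $3^{n+1}$ products has two independent factors distributed as $3^{-(n+1)/\alpha}Z$. Since $\alpha<2$, we can choose $p$ with $\alpha/2<p<\min(\alpha,1)$. By subadditivity of $u\mapsto u^p$,
$$
\E|Q_n-Q_{n+1}|^p\le2^p\,(\E|Z|^p)^2\,3^{(n+1)(1-2p/\alpha)} .
$$
The right-hand side is summable, so $Q^p\le Q_0^p+\sum_n|Q_n-Q_{n+1}|^p<\infty$ a.s.
\end{proof}

\begin{proposition}\label{path}
The process $(W(f))_{f\in B}$ has a modification $W^*$ whose realizations are linear and satisfy
$$
|W^*(f)|\le\sqrt{3Q}\,\|f\|_B\qquad\text{for all }f\in B.
$$
\end{proposition}

\begin{proof}
For $g\in L^2$ let $S_n(g)=\sum_{|w|=n}g_wW(K_w)$, which equals $W(\Pi_ng)$ a.s. By the Cauchy--Schwarz inequality,
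$$
|S_n(g)|\le\sqrt Q\,3^{n/2}\|\Pi_ng\|_2\le\sqrt Q\,3^{n/2}\|g\|_2 .
$$
Set $W^*=0$ on the null event $\{Q=\infty\}$, and elsewhere
$$
W^*(f)=S_0(f)+\sum_{n\ge0}S_{n+1}(f-\Pi_nf).
$$
The series converges absolutely for every $f\in B$, is linear in $f$, and obeys the stated bound. For fixed $f$, its partial sums are a.s.\ the variables $W(\Pi_Nf)$. These converge to $W(f)$ in probability, because $\|\Pi_Nf-f\|_\alpha\le\|\Pi_Nf-f\|_2\to0$. Hence $W^*(f)=W(f)$ a.s.
\end{proof}

\begin{lemma}\label{big}
Fix a cell $K_v$ and a sequence $m_n\to\infty$. For each cell $K_w\subset K_v$, let $f^w\in L^\alpha$ satisfy $|f^w|\ge m_{|w|}$ a.e.\ on $K_w$. Then $\sup_w|W(f^w)|=\infty$ a.s.
\end{lemma}

\begin{proof}
Fix $a,\varepsilon>0$ and take $n$ large. List the cells of level $n$ in $K_v$ as $A_1,\dots,A_N$, where $N=3^n\mu(K_v)$, and let $f^1,\dots,f^N$ be the associated functions. Splitting the integral over $A_j$ and its complement, write
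$$
W(f^j)=\sigma_jZ_j+R_j,\qquad \sigma_j=\|f^j\mathbf 1_{A_j}\|_\alpha\ge m_n3^{-n/\alpha},\qquad R_j=W(f^j\mathbf 1_{K\setminus A_j}).
$$
Each $Z_j$ has the law of $Z$ and is independent of $(R_j,Z_1,\dots,Z_{j-1})$. Let $T=\varepsilon3^{n/\alpha}$, and let $\tau$ be the first $j$ such that $|Z_j|>T$, with $\tau=\infty$ if there is none.

The inequality $|W(f^j)|\le a$ confines $Z_j/T$ to an interval, determined by $R_j$, of length at most $2a/(\varepsilon m_n)$. Let $\rho_n$ be the supremum of $\P(Z/T\in I\mid|Z|>T)$ over the intervals $I$ of that length. Conditioning on $(R_j,Z_1,\dots,Z_{j-1})$, we get
$$
\P(\tau=j,\ |W(f^j)|\le a)\le\rho_n\,\P(|Z|>T)\,\P(\tau\ge j)=\rho_n\,\P(\tau=j).
$$
Summing over $j$ and adding $\P(\tau=\infty)$ gives
$$
\P\Big(\sup_w|W(f^w)|\le a\Big)\le\rho_n+\big(1-\P(|Z|>T)\big)^N .
$$
Let $n\to\infty$. By \eqref{tail} and symmetry, the law of $Z/T$ given $|Z|>T$ converges to the law with density $\frac\alpha2|u|^{-\alpha-1}\mathbf 1_{|u|>1}$. This density is bounded, so the distribution functions converge uniformly and $\rho_n\to0$. By \eqref{tail} again, the second term tends to $\exp(-c_\alpha\mu(K_v)\varepsilon^{-\alpha})$. Letting $\varepsilon\to0$ shows that the left-hand side vanishes for every $a$.
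\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]\hfill
\begin{enumerate}
\item Set $\X^*(x)=W^*(G_s(x,\cdot))$. By Propositions \ref{GB} and \ref{path}, this is a modification of $\X$. It vanishes on $\{Q=\infty\}$, and elsewhere
$$
|\X^*(x)-\X^*(y)|\le\sqrt{3Q}\,\|G_s(x,\cdot)-G_s(y,\cdot)\|_B\le C\sqrt Q\,\varphi_s(d(x,y)).
$$
\item Every cell has non-empty interior in $K$, so we can pick $x_w\in D\cap K_w$. Since $s\le\gamma$, \eqref{Glow} gives $G_s(x_w,\cdot)\ge c|w|-C$ a.e.\ on $K_w$. By Lemma \ref{big} with $f^w=G_s(x_w,\cdot)$, the field is a.s.\ unbounded on $D\cap K_v$ for each cell $K_v$. There are countably many cells, and every non-empty open set contains one.\qedhere
\end{enumerate}
\end{proof}

\section{Dirichlet fractional stable fields}

Let $\Delta_D$ be the generator of $\mathcal E$ restricted to the functions of $\mathcal F$ vanishing on $V_0$. Denote by $P_t^D$ its semigroup, by $p_t^D$ its heat kernel, and by $\lambda_1^D>0$ the first eigenvalue of $-\Delta_D$. We have $0\le p_t^D\le p_t$. The counterpart of \eqref{kdiff} is proved in \cite[Section 3.3]{BC23}: for $f\in L^2$, $t>0$ and $x,y\in K$,
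\begin{equation}\label{wBED}
|P_t^Df(x)-P_t^Df(y)|\le C\,d(x,y)^{d_w-d_h}\,t^{\gamma/2-1}\|f\|_2 .
\end{equation}
Define $G_s^D$ by \eqref{Gdef} with $k_t^x=p_t^D(x,\cdot)$, and let $\X^D(x)=W(G^D_s(x,\cdot))$. The following result contains \cite[Theorem 4.9]{BL24}.

\begin{theorem}
Theorem \ref{main} holds with $\X^D$ in place of $\X$.
\end{theorem}

\begin{proof}
With $\lambda_1^D$ in place of $\lambda_1$, the proofs of \eqref{kq} and \eqref{Gq} are unchanged, so the field is well defined. Estimate \eqref{kdiff} follows from \eqref{kq} and \eqref{wBED}. Lemma \ref{smooth} holds for $P_t^D$ and all $g\in L^2$. Indeed $P_t^Dg\in\mathcal F$, so the Poincar\'e inequality still applies, and the additional term $|\int_KP_t^Dg\,d\mu|$ is at most $e^{-\lambda_1^Dt}\|g\|_2$. This gives Proposition \ref{GB} for $G_s^D$, and hence Assertion 1.

Now let $K_v$ be a cell disjoint from $V_0$. For $x,y\in K_v$ and $t\le1$, the strong Markov property at the hitting time of $V_0$ and \eqref{HK} give
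$$
p_t(x,y)-p_t^D(x,y)\le\sup_{0<u\le1}\ \max_{i}\,p_u(q_i,y)\le C_v .
$$
So \eqref{Glow} holds for $G_s^D$ on the cells contained in $K_v$, with a constant $C$ depending on $v$, and Lemma \ref{big} applies. Every non-empty open set contains such a cell $K_v$, which proves Assertion 2.
\end{proof}

\appendix

\section{The density field}

We return to the Neumann Laplacian and give a direct proof of \cite[Theorem 3.5]{BL24}. Let $\mathcal S(K)$ be the space of continuous functions of mean zero whose coefficients in an orthonormal eigenbasis of $\Delta$ decay faster than any power of the index. It contains each $k_t^x$, since $\lambda_j\ge cj^{1/\gamma}$ by \cite{FS92}. For $f\in\mathcal S(K)$, the spectral theorem and Fubini's theorem give
$$
(-\Delta)^{-s}f=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}P_tf\,dt=\int_Kf(x)G_s(x,\cdot)\,\mu(dx).
$$
A \emph{density} of $(-\Delta)^{-s}W$ is a jointly measurable field $Y$, with a.s.\ integrable paths, such that $\int_KfY\,d\mu=W((-\Delta)^{-s}f)$ a.s.\ for each $f\in\mathcal S(K)$.

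\begin{theorem}
Let $\alpha\in(0,2)$ and $s>0$.
\begin{enumerate}
\item If $s>s_\alpha$, then a modification of $\X$ is a density of $(-\Delta)^{-s}W$.
\item If a density $Y$ exists, then $s>s_\alpha$ and, for a.e.\ $x$, $Y(x)=\X(x)+\int_KY\,d\mu$ a.s.
\end{enumerate}
\end{theorem}

The first part rests on the classical argument showing that $L^q$ has stable type $\alpha$ for $\alpha<q\le 2$, see \cite[Chapter 9]{LT91}. The second part tests $Y$ against the heat kernel, as in \cite{BL24}.

\begin{proof}
1. Choose $q\in(\max(\alpha,1),2]$ with $s>\gamma(1-1/q)$. For a kernel $H(x,z)=\sum_{|w|=n}h^w(x)\mathbf 1_{K_w}(z)$ with $h^w\in L^q$, put $I(H)=\sum_wW(K_w)h^w$. Given the absolute values of the $W(K_w)$, their signs are independent and uniform. As $q\le2$, the conditional expectation of $\|I(H)\|_q^q$ is therefore at most
$$
\int_K\Big(\sum_wW(K_w)^2(h^w)^2\Big)^{q/2}d\mu\le\sum_w|W(K_w)|^q\|h^w\|_q^q .
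$$
As $q>\alpha$, \eqref{tail} gives $\E\min(1,|uZ|^q)\le Cu^\alpha$ for $u\ge0$. Since $\min(1,\cdot)$ is concave and subadditive,
\begin{equation}\label{type}
\E\min(1,\|I(H)\|_q^q)\le C\,3^{-n}\sum_w\|h^w\|_q^\alpha\le C\|H\|_{L^q(K\times K)}^\alpha .
\end{equation}

Let $H_n(x,\cdot)=\Pi_nG_s(x,\cdot)$. By \eqref{Gq}, the functions $e_n(x)=\|H_n(x,\cdot)-G_s(x,\cdot)\|_q$ are uniformly bounded and tend to $0$ at every point. Let $n_k(x)$ be the first $n$ such that $e_n(x)\le4^{-k}$. By \eqref{tail} and the Borel--Cantelli lemma, $I(H_{n_k(x)})(x)\to\X(x)$ a.s.\ for each $x$. Taking this limit where it exists, and $0$ elsewhere, defines a jointly measurable modification $Y$ of $\X$.

Now $I(H_m)\to Y$ in $\mu\otimes\P$-measure, hence a.e.\ along a subsequence. Applying \eqref{type} to $H_n-H_m$ and using Fatou's lemma, we get
$$
\E\min(1,\|I(H_n)-Y\|_q^q)\le C\|e_n\|_q^\alpha\longrightarrow0 .
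$$
So $Y\in L^q$ a.s., and we may pass to the limit in probability in the identity $\int_KfI(H_n)\,d\mu=W(\Pi_n(-\Delta)^{-s}f)$.

\medskip

2. By \eqref{Gq}, $G_s(x,\cdot)\in L^1$. Testing $Y$ against $k_t^x$ gives, for each $x$ and $t$,
$$
P_tY(x)-\int_KY\,d\mu=W\big(P_tG_s(x,\cdot)\big)\quad\text{a.s.}
$$
The semigroup is strongly continuous on $L^1$. Hence $P_tY\to Y$ in $\mu\otimes\P$-measure as $t\to0$, and a.e.\ along some sequence $t_k\to0$. For a.e.\ $x$, the variables $W(P_{t_k}G_s(x,\cdot))$ thus converge a.s., so the functions $P_{t_k}G_s(x,\cdot)$ form a Cauchy sequence in $L^\alpha$. They also converge to $G_s(x,\cdot)$ in $L^1$. Therefore $G_s(x,\cdot)\in L^\alpha$ and $Y(x)-\int_KY\,d\mu=W(G_s(x,\cdot))$ a.s.

Finally, suppose that $0<s\le s_\alpha$, so that $\gamma-s\ge\gamma/\alpha$. By \eqref{Glow}, $G_s(x,\cdot)\ge c3^{n/\alpha}-C$ a.e.\ on a cell of level $n$ containing $x$. The integral of $|G_s(x,\cdot)|^\alpha$ over this cell then does not tend to $0$ as $n\to\infty$. This contradicts $G_s(x,\cdot)\in L^\alpha$.
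\end{proof}

\end{document}
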